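\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{A short proof of the classification of rigid quiver representations over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey has classified the rigid representations of a quiver by finitely generated projective modules over any commutative ring. We give a simpler proof. It needs no passage to reduced rings, no comparison of general representations in different characteristics, and no braid group action.
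\end{abstract}

\maketitle

\section{Introduction}
In \cite{CB}, Crawley-Boevey extended his results \cite{CBrirq} on rigid representations of quivers from principal ideal domains to all commutative rings. This note gives a simpler proof of the three main theorems of \cite{CB}. Fix a non-zero commutative ring $R$ and a finite quiver $Q=(Q_0,Q_1,h,t)$, in which oriented cycles are allowed. An \emph{$RQ$-lattice} is a left module $X$ for the path algebra whose underlying $R$-module is finitely generated and projective. It amounts to such an $R$-module $e_vX$ for each vertex $v$, together with a linear map $X_a:e_{t(a)}X\to e_{h(a)}X$ for each arrow $a$. Without a subscript, $\Hom$, $\End$ and $\Ext^1$ are taken over the path algebra. We call $X$ \emph{rigid} when $\Ext^1(X,X)=0$.

\begin{theorema}
For any two rigid $RQ$-lattices $X$ and $Y$, the $R$-modules $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are finitely generated and projective.
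\end{theorema}

The proof in \cite{CB} first treats reduced rings, using the theorem of \cite{CBsgrq}, based on \cite{S}, that the general dimension of $\Ext^1$ is the same in all characteristics. It then lifts to a reduced ring, constructed using the smoothness of the scheme of idempotent matrices. We replace both steps by one observation. Over a local ring, a homomorphism between the reductions of $X$ and $Y$ lifts to a homomorphism between \emph{some} lifts of these reductions, and by rigidity it does not matter which. The block matrices involved are those behind Schofield's work on general representations \cite[\S5]{S}. Lifting maps when $\Ext^1$ vanishes is a standard device, used for example in \cite{GLS}.

A lattice $X$ has \emph{rank vector} $\alpha\in\N^{Q_0}$ if each $e_vX$ has constant rank $\alpha_v$. It has \emph{pointwise constant rank} if it has a rank vector, and is \emph{pointwise free} if each $e_vX$ is free. A rigid lattice is \emph{exceptional} if the natural map $R\to\End(X)$ is bijective. A \emph{real Schur root} is the dimension vector of an exceptional representation over some algebraically closed field. That the field is immaterial will be proved, not assumed.

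\begin{theoremb}
A vector $\alpha\in\N^{Q_0}$ is the rank vector of an exceptional $RQ$-lattice precisely when it is a real Schur root. For such $\alpha$, exactly one exceptional lattice $X$ of rank vector $\alpha$ is pointwise free, up to isomorphism. Every rigid lattice of rank vector $\alpha$ is exceptional, and has the form $X\otimes_R P$ for an invertible $R$-module $P$ which is unique up to isomorphism.
\end{theoremb}

For existence, \cite{CB} quotes the case $R=\Z$ from \cite{CBrirq}, which rests on the braid group action on exceptional sequences \cite{CBesrq}. The same integral results underlie the later work of Iyama and Kimura \cite{IK} on tilting modules over noetherian base rings. We prove existence directly, by minimizing a determinant, the discriminant of Buchweitz and Mond \cite{BM}. This combines Langton's elementary modifications \cite{La} (for quivers, see \cite[\S5.6]{BDF}) with the easy rigid case of Schofield's stability inequality \cite[Theorem 6.1]{S}. Minimizing an invariant over integral models is an old idea; compare \cite{Ko}.

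\begin{theoremc}
Let $X$ be an $RQ$-lattice of pointwise constant rank. Then $X$ is rigid if and only if
\[
X\cong (X_1\otimes_R P_1)\oplus\dots\oplus(X_r\otimes_R P_r)
\]
for some non-zero finitely generated projective $R$-modules $P_i$ of constant rank and some pairwise non-isomorphic exceptional pointwise free lattices $X_i$ with $\Ext^1(X_i,X_j)=0$ for all $i,j$. The pairs $(X_i,P_i)$ are determined by $X$ up to order and isomorphism.
\end{theoremc}

Here we keep the induction used in \cite{CB}, but run it over an arbitrary ring, so that it also gives the uniqueness in Theorem~B. We use no result of \cite{CB} or \cite{CBrirq}. Apart from basic algebra, we need only two classical facts about representations over a field, stated in Lemma~\ref{l:field}.

\section{Commutative rings}
We write $M^S=S\otimes_R M$ for base change along a homomorphism $R\to S$. The letter $K$ denotes an algebraically closed field, and `for all $K$' means for all homomorphisms from $R$ to such fields. We need three forms of Nakayama's Lemma.

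\begin{lemma}
\label{l:nak}
Let $d:P\to P'$ be a map of finitely generated projective $R$-modules.
\begin{itemize}
\item[(i)] A finitely generated $R$-module $M$ with $M^K=0$ for all $K$ is zero.
\item[(ii)] If $d^K$ is injective for all $K$, then $d$ is a split monomorphism.
\item[(iii)] If $R$ is local with residue field $k$, and $\Ker d\to\Ker(d^k)$ is onto, then $\Coker d$ is free.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Nakayama's Lemma at each maximal ideal. In (ii), the dual of $d$ is onto by (i), so it splits, and hence so does $d$. In (iii), row and column operations make $d$ the direct sum of an identity matrix and a map of free modules $d':F\to F'$ with entries in the maximal ideal $\mathfrak m$. The hypothesis says that $F=\Ker d'+\mathfrak mF$. Thus $d'=0$ and $\Coker d\cong F'$.
\end{proof}

\section{Lattices}
A lattice $X$ has the standard projective resolution
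\[
0\to\bigoplus_{a\in Q_1}RQe_{h(a)}\otimes_R e_{t(a)}X\to\bigoplus_{v\in Q_0}RQe_v\otimes_R e_vX\to X\to0,
\]
whose first map sends $q\otimes x$ in the summand for $a$ to $qa\otimes x-q\otimes ax$. (By considering longest paths, this map is injective with image complementary to $\bigoplus_v e_v\otimes e_vX$.) For a second lattice $Y$, we obtain an exact sequence
\begin{equation}
\label{e:seq}
0\to\Hom(X,Y)\to C^0\xrightarrow{\ d\ }C^1\to\Ext^1(X,Y)\to0,
\end{equation}
where $d(f)_a=f_{h(a)}X_a-Y_af_{t(a)}$ and
\[
C^0=\bigoplus_{v\in Q_0}\Hom_R(e_vX,e_vY),\qquad
C^1=\bigoplus_{a\in Q_1}\Hom_R(e_{t(a)}X,e_{h(a)}Y).
\]
Over any field it follows that $\Ext^1(X,-)$ is right exact and that
\begin{equation}
\label{e:euler}
\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=\langle\dimv X,\dimv Y\rangle,
\end{equation}
where $\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_a\alpha_{t(a)}\beta_{h(a)}$. In particular a real Schur root $\alpha$ satisfies $\langle\alpha,\alpha\rangle=1$, so its components have no common factor.

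\begin{lemma}
\label{l:base}
Let $X$ and $Y$ be $RQ$-lattices and $R\to S$ a homomorphism.
\begin{itemize}
\item[(i)] $\Ext^1(X,Y)$ is finitely presented over $R$, and $\Ext^1(X,Y)^S\cong\Ext^1(X^S,Y^S)$.
\item[(ii)] If $\Ext^1(X,Y)$ is projective, for instance zero, then $\Hom(X,Y)$ is finitely generated projective and the natural map $\Hom(X,Y)^S\to\Hom(X^S,Y^S)$ is bijective.
\item[(iii)] For finitely generated projective $R$-modules $P,P'$ and $n=0,1$, we have
\[
\Ext^n(X\otimes_RP,Y\otimes_RP')\cong\Ext^n(X,Y)\otimes_R\Hom_R(P,P').
\]
\end{itemize}
In particular, base change preserves rigid lattices and exceptional lattices.
\end{lemma}

\begin{proof}
The modules $C^0$ and $C^1$ are finitely generated projective, and the formation of $d$ commutes with base change. This gives (i), and also (ii), since in that case \eqref{e:seq} splits. In (iii), the map $d$ is tensored with the flat module $\Hom_R(P,P')$.
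\end{proof}

\begin{lemma}
\label{l:field}
Let $M$ be a finite-dimensional rigid $KQ$-module.
\begin{itemize}
\item[(i)] Any rigid $KQ$-module with the same dimension vector is isomorphic to $M$.
\item[(ii)] $M\cong M_1^{m_1}\oplus\dots\oplus M_r^{m_r}$, with all $m_i>0$, all $M_i$ exceptional, and $\Hom(M_i,M_j)=0$ for $i>j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Up to sign, $d$ is the differential of the orbit map. So a rigid module has an open orbit in the affine space of representations, and any two such orbits meet. (ii) The support of $M$ has no oriented cycle, for the trace along one would be a non-constant polynomial which is constant on a dense orbit. Thus $M$ is a rigid module for a finite-dimensional hereditary algebra, and the assertion is due to Happel and Ringel \cite[Lemma~4.1, Corollary~4.2]{HR}.
\end{proof}

\begin{lemma}
\label{l:exist}
Every real Schur root $\alpha$ is the rank vector of an exceptional $\Z Q$-lattice.
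\end{lemma}

\begin{proof}
View a family $L=(L_a)$ of $\alpha_{h(a)}\times\alpha_{t(a)}$ matrices over a ring $S$ as an $SQ$-lattice, and let $d_L$ be the map in \eqref{e:seq} for $X=Y=L$. It induces a map $C^0/S1\to C^1$ between free modules, which have the same rank since $\langle\alpha,\alpha\rangle=1$. Let $\Delta(L)$ be its determinant, in bases fixed once over $\Z$. Then $\Delta$ is an integer polynomial in the entries of $L$, and $L$ is exceptional if and only if $\Delta(L)$ is a unit. By hypothesis $\Delta$ is not the zero polynomial. Choose $L$ over $\Z$ with $|\Delta(L)|$ non-zero and minimal, so that $V=L^{\QQ}$ is exceptional. We suppose that a prime $p$ divides $\Delta(L)$, put $k=\Z/p\Z$, and derive a contradiction.

We first find a submodule $W$ of $L^k$ whose dimension vector $\beta$ satisfies
\begin{equation}
\label{e:ineq}
\langle\beta,\alpha\rangle<\langle\alpha,\beta\rangle.
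\end{equation}
The algebra $\End(L^k)$ has dimension greater than $1$. It is not a division algebra, as its dimension would then divide every $\alpha_v$. So $L^k$ has a non-zero non-invertible endomorphism. Its kernel and image are proper submodules whose dimension vectors add up to $\alpha$, so one of them, say $U$, has $\langle\alpha,\dimv U\rangle>0$. Lift the matrices of $U$ to integer matrices, giving a lattice $N$ with $N^k=U$. By \eqref{e:euler} there is a non-zero map $V\to N^{\QQ}$. Let $J$ be its image and $\beta=\dimv J$. As $N/(N\cap J)$ is torsion-free, $W=(N\cap J)^k$ is a submodule of $U\subset L^k$, of dimension vector $\beta$. Now $J$ is a non-zero quotient of $V$ of smaller dimension. Hence $\Hom(J,V)=0$ because $\End(V)=\QQ$, and $\Ext^1(V,J)=0$ because $V$ is rigid. Thus $\langle\beta,\alpha\rangle\le0<\langle\alpha,\beta\rangle$, proving \eqref{e:ineq}.

Since $\SL_n(\Z)\to\SL_n(k)$ is onto, we can change the basis of each $e_vL$ so that its first $\beta_v$ vectors reduce to a basis of $e_vW$. This does not alter $|\Delta(L)|$, which is the order of $\Ext^1(L,L)$. We can then write $L$, and define another family $L'$, by integer block matrices
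\[
L_a=\begin{pmatrix}A_a&B_a\\ pC_a&D_a\end{pmatrix},\qquad
L'_a=\begin{pmatrix}A_a&pB_a\\ C_a&D_a\end{pmatrix}=g_{h(a)}L_ag_{t(a)}^{-1},\qquad
g_v=\begin{pmatrix}pI_{\beta_v}&0\\0&I\end{pmatrix}.
\]
Over $\QQ$, conjugation by $g$ acts on $C^0$ and $C^1$, fixes $1\in C^0$, and intertwines $d_L$ with $d_{L'}$. It multiplies upper right blocks by $p$ and lower left blocks by $p^{-1}$. So it has determinant $1$ on $C^0$ and $p^m$ on $C^1$, where
\[
m=\sum_{a\in Q_1}\bigl(\beta_{h(a)}(\alpha-\beta)_{t(a)}-(\alpha-\beta)_{h(a)}\beta_{t(a)}\bigr)
=\langle\beta,\alpha\rangle-\langle\alpha,\beta\rangle<0.
\]
Thus $\Delta(L')=p^m\Delta(L)$, contrary to minimality. Hence $\Delta(L)=\pm1$ and $L$ is exceptional.
\end{proof}

\begin{lemma}
\label{l:split}
Let $X_1,\dots,X_r$ be exceptional $RQ$-lattices of rank vectors $\alpha^1,\dots,\alpha^r$, with $\Ext^1(X_i,X_j)=0$ for all $i,j$ and $\Hom(X_i,X_j)=0$ for $i>j$. Let $X$ be a rigid lattice of rank vector $\sum_i m_i\alpha^i$, where $m_i\in\N$. Then $X\cong\bigoplus_i X_i\otimes_RP_i$ for finitely generated projective $R$-modules $P_i$. These are unique up to isomorphism, and $P_i$ has constant rank $m_i$.
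\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By Lemma~\ref{l:base} the $X_i^K$ satisfy the same hypotheses as the $X_i$, so Lemma~\ref{l:field}(i) gives
\[
X^K\cong(X_1^K)^{m_1}\oplus\dots\oplus(X_r^K)^{m_r}\quad\text{for all $K$.}
\]
Hence $\Ext^1(X_r,X)=0$, by Lemmas~\ref{l:base}(i) and~\ref{l:nak}(i). So $P_r=\Hom(X_r,X)$ is finitely generated projective, with $P_r^K\cong\Hom(X_r^K,X^K)\cong K^{m_r}$. The evaluation map $\theta:X_r\otimes_RP_r\to X$ therefore becomes, over each $K$, the inclusion of the summand $(X_r^K)^{m_r}$. By Lemma~\ref{l:nak}(ii), $\theta$ is injective and its cokernel $Y$ is a lattice, with $Y^K\cong\bigoplus_{i<r}(X_i^K)^{m_i}$. Testing over all $K$ again, we see that $Y$ is rigid and $\Ext^1(Y,X_r\otimes_RP_r)=0$. Thus $X\cong Y\oplus(X_r\otimes_RP_r)$, and the induction applies to $Y$.

If also $X\cong\bigoplus_iX_i\otimes_RP'_i$, then Lemma~\ref{l:base}(iii) identifies $P_r$ with $P'_r$ and $\theta$ with the inclusion of the last summand. So $Y\cong\bigoplus_{i<r}X_i\otimes_RP'_i$, and uniqueness follows by induction.
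\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l:base}(ii) it is enough to show that $\Ext^1(X,Y)$ is projective. By Lemma~\ref{l:base}(i) we may assume that $R$ is local, with residue field $k$. By Lemma~\ref{l:nak}(iii) and \eqref{e:seq}, it then suffices to lift each homomorphism $f:X^k\to Y^k$ to a homomorphism $X\to Y$.

Choose bases adapted to the kernel and image of $f$, so that
\[
f_v=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad
X^k_a=\begin{pmatrix}A_a&B_a\\0&D_a\end{pmatrix},\qquad
Y^k_a=\begin{pmatrix}D_a&F_a\\0&G_a\end{pmatrix}.
\]
Lift $A_a,B_a,D_a,F_a,G_a$ arbitrarily to matrices over $R$. The same formulas now define lattices $X'$, $Y'$ and a homomorphism $f':X'\to Y'$, which reduce to $X^k$, $Y^k$ and $f$. We have $\Ext^1(X,X')^k\cong\Ext^1(X^k,X^k)=0$, so $\Ext^1(X,X')=0$. By Lemma~\ref{l:base}(ii), the identity of $X^k$ lifts to a homomorphism $u:X\to X'$. Likewise the identity of $Y^k$ lifts to $w:Y'\to Y$. Then $wf'u$ lifts $f$.
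\end{proof}

\begin{proof}[Proof of Theorem B]
An exceptional lattice stays exceptional over any $K$, so its rank vector is a real Schur root. Conversely, given a real Schur root $\alpha$, take a $\Z Q$-lattice $L$ as in Lemma~\ref{l:exist}. Then $X=L^R$ is exceptional and pointwise free of rank vector $\alpha$.

Let $Y$ be rigid of rank vector $\alpha$. By Lemma~\ref{l:split} with $r=m_1=1$, we have $Y\cong X\otimes_RP$ for a unique invertible module $P$, and $Y$ is exceptional by Lemma~\ref{l:base}(iii). If $Y$ is pointwise free, then $P^{\oplus\alpha_v}\cong R^{\oplus\alpha_v}$ for all $v$, and top exterior powers give $P^{\otimes\alpha_v}\cong R$. The $\alpha_v$ have no common factor, so $P$ is trivial in the Picard group and $Y\cong X$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A direct sum of the stated form is rigid by Lemma~\ref{l:base}(iii). Conversely, let $X$ be rigid, fix one homomorphism $R\to K$, and write $X^K\cong\bigoplus_iM_i^{m_i}$ as in Lemma~\ref{l:field}(ii). Lemma~\ref{l:exist} gives exceptional $\Z Q$-lattices $L_i$ of rank vectors $\dimv M_i$, and $L_i^K\cong M_i$ by Lemma~\ref{l:field}(i). By Theorem~A, the groups $\Hom(L_i,L_j)$ and $\Ext^1(L_i,L_j)$ are free, so by Lemma~\ref{l:base} they vanish whenever the corresponding spaces for $M_i,M_j$ do. Hence the pairwise non-isomorphic lattices $X_i=L_i^R$ satisfy the hypotheses of Lemma~\ref{l:split}, which gives the decomposition.

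Suppose that $X\cong\bigoplus_jY_j\otimes_RP'_j$ is another. By Theorem~B the $Y_j$ have distinct rank vectors, so the $Y_j^K$ are pairwise non-isomorphic indecomposable modules, each of which occurs in $X^K$. By the Krull--Schmidt Theorem they are the $M_i$, after reordering. Then $Y_i\cong X_i$ by Theorem~B, and $P'_i\cong P_i$ by Lemma~\ref{l:split}.
\end{proof}

The refinements of Theorem~A in \cite[\S4]{CB} follow as well. For rigid lattices $X$ and $Y$, the module $\Hom(X,Y)$ commutes with base change, by Lemma~\ref{l:base}(ii). If $X$ and $Y$ have rank vectors, the last proof supplies rigid $\Z Q$-lattices $T$ and $T'$ with those rank vectors, and $X^K\cong T^K$ and $Y^K\cong (T')^K$ for all $K$. So $\Hom(X,Y)$ and $\Ext^1(X,Y)$ have constant ranks, namely those of $\Hom(T,T')$ and $\Ext^1(T,T')$. As rigid modules have open orbits, these are the dimensions for general representations.

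\begin{thebibliography}{99}
\frenchspacing
\raggedright

\bibitem{BDF}
P. Belmans, C. Damiolini, H. Franzen, V. Hoskins, S. Makarova and T. Tajakka,
Projectivity and effective global generation of determinantal line bundles on quiver moduli,
arXiv:2210.00033.

\bibitem{BM}
R.-O. Buchweitz and D. Mond,
Linear free divisors and quiver representations,
in `Singularities and computer algebra', 41--77, London Math. Soc. Lecture Note Ser., 324, Cambridge Univ. Press, 2006.

\bibitem{CBesrq}
W. Crawley-Boevey,
Exceptional sequences of representations of quivers,
in `Representations of algebras' (Ottawa, 1992), 117--124, CMS Conf. Proc., 14, Amer. Math. Soc., 1993.

\bibitem{CBsgrq}
W. Crawley-Boevey,
Subrepresentations of general representations of quivers,
Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem{CBrirq}
W. Crawley-Boevey,
Rigid integral representations of quivers,
in `Representation theory of algebras' (Cocoyoc, 1994), 155--163, CMS Conf. Proc., 18, Amer. Math. Soc., 1996.

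\bibitem{CB}
W. Crawley-Boevey,
Rigid integral representations of quivers over arbitrary commutative rings,
Ann. Represent. Theory 1 (2024), 375--384; arXiv:2301.04941.

\bibitem{GLS}
C. Gei{\ss}, B. Leclerc and J. Schr\"oer,
Rigid modules and Schur roots,
Math. Z. 295 (2020), 1245--1277.

\bibitem{HR}
D. Happel and C. M. Ringel,
Tilted algebras,
Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{IK}
O. Iyama and Y. Kimura,
Schur roots and tilting modules of acyclic quivers over commutative rings,
arXiv:2504.02371.

\bibitem{Ko}
J. Koll\'ar,
Polynomials with integral coefficients, equivalent to a given polynomial,
Electron. Res. Announc. Amer. Math. Soc. 3 (1997), 17--27.

\bibitem{La}
S. G. Langton,
Valuative criteria for families of vector bundles on algebraic varieties,
Ann. of Math. (2) 101 (1975), 88--110.

\bibitem{S}
A. Schofield,
General representations of quivers,
Proc. London Math. Soc. (3) 65 (1992), 46--64.

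\end{thebibliography}
\end{document}
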